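\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[inner=25mm,outer=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bal}{\mathrel{\nabla}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\mac}{\mathcal{M}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\title{A Short Proof of the Nullstellensatz and Positivstellensatz\\ for Sparse Tropical Polynomial Systems}
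\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akian, B\'ereau and Gaubert (2023), sharpening a theorem of Grigoriev and Podolskii (2018), showed that a system of tropical polynomials has a common root exactly when its Macaulay matrix, truncated to a Canny-Emiris set, has a nontrivial tropical kernel. We prove their theorem in one page. A kernel vector singles out one function in a finite family of strictly convex functions, and the minimizer of that function is a common root. No polyhedral subdivision and no genericity assumption is needed. With one additional lemma, the same argument gives their Positivstellensatz, including the case of hybrid systems. We also show by an example that the dilation factor $n+1$ in the Positivstellensatz cannot be lowered.
\end{abstract}

\begin{center}
\small \textbf{Article info}\\[4pt]
\begin{tabular}{ll}
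\textbf{Keywords:} & Tropical geometry, Polynomial systems, Macaulay matrix, Newton polytope, Convexity\\[3pt]
\textbf{MSC classes:} & 14T15 (Primary) 52A41, 52B20 (Secondary)
\end{tabular}
\end{center}

\section{Introduction}

\subsubsection*{Motivation}

Deciding whether finitely many tropical hypersurfaces have a common point is a central question of computational tropical geometry; see~\cite{MS15} for background. One way to attack it is to multiply the defining polynomials by monomials, and then to treat every monomial as an independent unknown. The result is a tropical linear system, given by a truncated {\em Macaulay matrix}, and such systems can be solved by mean payoff games~\cite{AGG12}. The difficulty is to show that a solution of the linear system forces the existence of a common root.

Grigoriev conjectured that this is so for a large enough truncation, and proved it in one variable~\cite{Gri12}. Grigoriev and Podolskii~\cite{GP18} settled the general case, with the truncation degree $(n+2)(d_1+\dots+d_k)$ for polynomials of degrees $d_1,\dots,d_k$ in $n$ variables. Akian, B\'ereau and Gaubert~\cite{ABG23a,ABG23b} then obtained a {\em sparse} version: it suffices to keep the columns indexed by a {\em Canny-Emiris set}, that is, by the integer points of a translate of the Minkowski sum of the Newton polytopes. Both proofs of the general case rest on a study of the faces of a Minkowski sum of lifted Newton polytopes.

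\subsubsection*{Contribution}

We give a direct proof of the {\em sparse tropical Nullstellensatz} of~\cite{ABG23b} (\textbf{Theorem~\ref{thm:null}}). Given polynomials $f_1,\dots,f_k$, a translation vector $\delta$ and a small $\varepsilon>0$, we attach to every column index $p$ the function
\[
H_p(x)=f_1(x)+\dots+f_k(x)+\varepsilon\sqrt{1+\|x\|^2}-\ip{p-\delta}{x}\enspace .
\]
If $y$ is a kernel vector and $p$ maximizes $y_p+\min H_p$, then the minimizer of $H_p$ is a common root.

The square root term does three jobs. It grows at infinity, so that minimizers exist even when the Newton polytopes are not full-dimensional. Its slope is small, so that $H_p$ is bounded below exactly when $p$ lies in the Canny-Emiris set. It is strictly convex, which gives the one strict inequality that the proof requires. As a result, we have no use for concave hulls, sup-convolutions, normal fans, mixed subdivisions or tropical nonsingularity, and $\delta$ can be arbitrary. The whole proof occupies Sections~\ref{sec:prel} and~\ref{sec:proof}.

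The {\em tropical Positivstellensatz} of~\cite{ABG23b}, in its most general hybrid form (\textbf{Theorem~\ref{thm:pos}}), follows from the same two lemmas and Carath\'eodory's theorem. In that statement the Newton polytopes are dilated by factors up to $n+1$, and it is asked in~\cite[\S 5]{ABG23b} whether the dilation is avoidable. We show that no smaller factor works in general (\textbf{Proposition~\ref{prp:sharp}}).

\subsubsection*{Related work}

Theorems~\ref{thm:null} and~\ref{thm:pos} are due to Akian, B\'ereau and Gaubert, and their proof is the closest to ours. Following Canny and Emiris~\cite{CE93} and Sturmfels~\cite{Stu94}, they assign a row to each column by means of a mixed subdivision, and they prove that the resulting square matrix is diagonally dominant after a scaling of its columns. Our choice of a row is theirs in another language, and our weights $\min H_p$ are regularized versions of their scaling factors; see Remark~\ref{rmk:compare}. Looking at a largest scaled coordinate of $y$ is the usual argument for diagonally dominant matrices. It is also an analytic form of the idea of Grigoriev and Podolskii~\cite[\S 4]{GP18}, who read off a root from the contact between an enveloping polytope and a set of points encoding $y$.

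Breaking ties by a strictly convex perturbation is a standard device in optimization. What we add is to work throughout with functions of $x$ instead of polytopes of exponents, and to let this device replace the generic translation and the analysis of faces.

For the computation of solutions by parametric games, see~\cite{ABG24}. For proof systems built on the theorem of Grigoriev and Podolskii, see~\cite{HS26} and the references given there.

\section{Generalities on tropical polynomials and convex functions}\label{sec:gen}

We work in the semifield $\T=\R\cup\{-\infty\}$, with $\oplus=\max$ and $\odot=+$. We write $\zero$ for $-\infty$, and for any vector all of whose entries are $-\infty$. The signs $+$ and $\sum$ keep their usual meaning, and $\|\cdot\|$ is the Euclidean norm.

\begin{dfn}
A {\em tropical (Laurent) polynomial} $g$ is a family of coefficients $g_a\in\T$, $a\in\Z^n$, whose {\em support} $\calA=\{a: g_a\neq\zero\}$ is finite. It defines the function
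\[
g(x)=\max_{a\in\calA}\,\bigl(g_a+\ip{a}{x}\bigr),\qquad x\in\R^n\enspace .
\]
An exponent $a\in\calA$ is {\em active} at $x$ if it attains this maximum. The point $x$ is a {\em root} of $g$, written $g(x)\bal\zero$, if at least two exponents are active at $x$.
\end{dfn}

If $\calA$ is nonempty, the function $g$ is finite and convex. By definition, for $b\in\calA$ and $z\in\R^n$,
\begin{equation}\label{eq:active}
g(z)-\ip{b}{z}\geq g_b,\qquad\text{with equality if and only if $b$ is active at $z$.}
\end{equation}

We use the following elementary facts. A local minimizer of a strictly convex function on $\R^n$ is its unique global minimizer. The function $x\mapsto\sqrt{1+\|x\|^2}=\|(1,x)\|$ is strictly convex, because two distinct vectors of the form $(1,x)$ are never proportional. Finally, if $q_0$ is the point of a compact convex set $P$ nearest to $p$, then $\ip{q-q_0}{p-q_0}\leq0$ for all $q\in P$.

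\section{The Sparse Tropical Nullstellensatz}\label{sec:null}

\subsection{Statement of the theorem}

Let $f_1,\dots,f_k$ be tropical polynomials with nonempty supports $\calA_1,\dots,\calA_k$. We denote by $Q_i=\conv(\calA_i)$ the Newton polytope of $f_i$, and by $S_i(x)$ the set of exponents of $f_i$ that are active at $x$.

\begin{dfn}
For $\calE\subseteq\Z^n$, the {\em truncated Macaulay matrix} $\mac_\calE$ has a column for each $\beta\in\calE$, and a row for each pair $(i,\alpha)$ with $\alpha\in\Z^n$ and $\alpha+\calA_i\subseteq\calE$. The corresponding entry is $f_{i,\beta-\alpha}$. For $y\in\T^\calE$, we write $\mac_\calE\odot y\bal\zero$ if, for every row $(i,\alpha)$, the maximum
\begin{equation}\label{eq:row}
\max_{b\in\calA_i}\,\bigl(f_{i,b}+y_{\alpha+b}\bigr)
\end{equation}
is attained at least twice or equals $\zero$.
\end{dfn}

By a {\em Canny-Emiris set} we mean a set
\[
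\calE=(Q_1+\dots+Q_k+\delta)\cap\Z^n,\qquad\delta\in\R^n\enspace .
\]
In~\cite{ABG23b} the vector $\delta$ is required to be generic. We impose no condition on it.

\begin{thm}[Sparse tropical Nullstellensatz, {\cite[Theorem~3.5]{ABG23b}}]\label{thm:null}
Let $\calE$ be a nonempty Canny-Emiris set, and let $\calE\subseteq\calE'\subseteq\Z^n$. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the polynomials $f_1,\dots,f_k$ have a common root in $\R^n$;
\item $\mac_{\calE'}\odot y\bal\zero$ for some $y\in\R^{\calE'}$;
\item $\mac_{\calE}\odot y\bal\zero$ for some $y\in\T^{\calE}\setminus\{\zero\}$.
\end{enumerate}
\end{thm}

\subsection{Preliminary results}\label{sec:prel}

So that the two lemmas below can be quoted again in Section~\ref{sec:pos}, we allow multiplicities $r_i\in\N$. For Theorem~\ref{thm:null}, they are all equal to $1$. Set
\[
P=\sum_i r_iQ_i+\delta\qquad\text{and}\qquad\calE=P\cap\Z^n\enspace .
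\]
Since $P$ is compact, we can fix $\varepsilon>0$ such that every point of $\Z^n\setminus P$ is at distance more than $\varepsilon$ from $P$. For $p\in\Z^n$, define
\[
H_p(x)=\sum_i r_if_i(x)+\varepsilon\sqrt{1+\|x\|^2}-\ip{p-\delta}{x}
\qquad\text{and}\qquad
w(p)=\inf_{x\in\R^n}H_p(x)\enspace .
\]

\begin{lem}\label{lem:bounded}
Let $p\in\Z^n$. If $p\in\calE$, then $H_p$ attains its infimum. Otherwise, $w(p)=-\infty$.
\end{lem}

\begin{proof}
Each $f_i(x)$ differs from $\max_{q\in Q_i}\ip{q}{x}$ by a bounded amount, so
\[
H_p(x)=\max_{q\in P}\,\ip{q-p}{x}+\varepsilon\|x\|+O(1)\enspace .
\]
If $p\in P$, the maximum is nonnegative, and the continuous function $H_p$ tends to $+\infty$ as $\|x\|\to\infty$. If $p\notin P$, let $q_0$ be the point of $P$ nearest to $p$, and put $u=p-q_0$. Then $\|u\|>\varepsilon$, and $\ip{q-p}{u}\leq-\|u\|^2$ for all $q\in P$. Hence $H_p(tu)\leq t\|u\|(\varepsilon-\|u\|)+O(1)\to-\infty$ as $t\to+\infty$.
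\end{proof}

\begin{lem}\label{lem:row}
Let $y\in\T^\calE\setminus\{\zero\}$, and let $p\in\calE$ maximize $y_p+w(p)$. Take an index $j$ with $r_j\geq1$, a point $x\in\R^n$ and an exponent $a\in S_j(x)$, and put $\alpha=p-a$. Suppose that $x$ is a local minimizer of $G:=H_\alpha-f_j$.

Then $\alpha+\calA_j\subseteq\calE$, the number $y_p$ is finite, and every $b\in\calA_j$ satisfies
\[
f_{j,b}+y_{\alpha+b}\leq f_{j,a}+y_p,\qquad\text{with equality only if } b\in S_j(x)\enspace .
\]
\end{lem}

\begin{proof}
As $r_j\geq1$, the function $G$ is strictly convex, so $x$ is its unique global minimizer. Together with~\eqref{eq:active}, this gives, for all $b\in\calA_j$ and $z\in\R^n$,
\[
H_{\alpha+b}(z)=G(z)+\bigl(f_j(z)-\ip{b}{z}\bigr)\geq G(x)+f_{j,b}\enspace ,
\]
with equality if and only if $z=x$ and $b\in S_j(x)$. In particular $H_{\alpha+b}$ is bounded below. By Lemma~\ref{lem:bounded}, $\alpha+b$ lies in $\calE$ and the infimum of $H_{\alpha+b}$ is attained. Therefore
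\begin{equation}\label{eq:weights}
w(\alpha+b)\geq G(x)+f_{j,b},\qquad\text{with equality if and only if } b\in S_j(x)\enspace .
\end{equation}
Using~\eqref{eq:weights}, then the choice of $p$, then the equality in~\eqref{eq:weights} for $b=a$, we get
\[
f_{j,b}+y_{\alpha+b}\;\leq\; w(\alpha+b)+y_{\alpha+b}-G(x)\;\leq\; w(p)+y_p-G(x)\;=\;f_{j,a}+y_p\enspace .
\]
Since $y\neq\zero$ and $w$ is finite on $\calE$, the number $y_p$ is finite. So if the two ends are equal, then $y_{\alpha+b}$ is finite and~\eqref{eq:weights} is an equality, whence $b\in S_j(x)$.
\end{proof}

\subsection{Proving the Tropical Nullstellensatz}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
(i)$\Rightarrow$(ii). Given a common root $x$, take $y_\beta=\ip{\beta}{x}$. The terms in~\eqref{eq:row} are then the terms of $f_i(x)$, all shifted by $\ip{\alpha}{x}$.

(ii)$\Rightarrow$(iii). Restrict $y$ to $\calE$.

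(iii)$\Rightarrow$(i). Choose $p\in\calE$ maximizing $y_p+w(p)$, and let $x$ minimize $H_p$, as Lemma~\ref{lem:bounded} allows. Suppose that $x$ is not a root of some $f_j$, so that $S_j(x)=\{a\}$ is a singleton. For $z$ near $x$ we have $f_j(z)=f_{j,a}+\ip{a}{z}$, and so
\[
H_{p-a}(z)-f_j(z)=H_p(z)-f_{j,a}\enspace .
\]
Thus $x$ is a local minimizer of $H_{p-a}-f_j$. By Lemma~\ref{lem:row}, the pair $(j,p-a)$ is a row of $\mac_\calE$ whose maximum~\eqref{eq:row} is finite and is attained only at $b=a$. This contradicts $\mac_\calE\odot y\bal\zero$. Hence $x$ is a common root.
\end{proof}

\begin{expl}
Take $n=k=1$, $f_1=0\oplus0X\oplus(-2)X^2$, $\delta=0$ and $0<\varepsilon<1$. Then $\calE=\{0,1,2\}$, and $\mac_\calE$ has the single row $(0,0,-2)$. The vector $y=(0,-5,2)$ is in its kernel, although $y_\beta$ is not an affine function of $\beta$. One finds $w(0)=w(1)=\varepsilon$ and $w(2)=-2+\varepsilon\sqrt5$, so the proof selects $p=2$. The function
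\[
H_2(x)=\max(-2x,-x,-2)+\varepsilon\sqrt{1+x^2}
\]
is minimal at $x=2$, which is indeed a root. Without the last term, every $x\geq2$ would be a minimizer, and only one of these points is a root.
\end{expl}

\begin{rmk}\label{rmk:compare}
If one sets $\varepsilon=0$, then by Legendre duality $w(p)$ becomes the height of the lifted Minkowski sum above $p-\delta$. This is the scaling factor $h(p-\delta)$ of~\cite[\S 3.3]{ABG23b}. The pair $(j,a)$ plays the part of the Canny-Emiris row content of $p$, and~\eqref{eq:weights} corresponds to diagonal dominance. In~\cite{ABG23b}, strict dominance is obtained from the genericity of $\delta$, by comparing facets and their normal cones. Here it comes from the uniqueness of the minimizer of $G$.
\end{rmk}

\section{The Tropical Positivstellensatz for two-sided and hybrid systems}\label{sec:pos}

\subsection{Statement of the theorem}

We now consider a system
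\begin{equation}\label{eq:pol}\tag{$\mathcal{S}$}
f_i^+(x)\rhd_i f_i^-(x)\quad(1\leq i\leq k),\qquad\qquad f_i(x)\bal\zero\quad(k<i\leq\ell)\enspace ,
\end{equation}
where each $\rhd_i$ is one of $\geq$, $=$, $>$. For $i\leq k$, let $\calA_i^\pm$ be the support of $f_i^\pm$, and put $f_i=f_i^+\oplus f_i^-$. For all $i\leq\ell$, we define $\calA_i$, $Q_i$ and $S_i(x)$ from $f_i$ as before, and we assume $\calA_i\neq\emptyset$. With the convention $\dim\emptyset=-1$, the multiplicities are
\[
r_i=\begin{cases}
1+\dim\aff(\calA_i^-) & \text{if $i\leq k$ and $\rhd_i$ is $\geq$ or $>$},\\
1+\max\bigl(\dim\aff(\calA_i^-),\dim\aff(\calA_i^+)\bigr) & \text{if $i\leq k$ and $\rhd_i$ is $=$},\\
1 & \text{if $i>k$}.
\end{cases}
\]
The {\em Canny-Emiris sets} of~\eqref{eq:pol} are the sets $(r_1Q_1+\dots+r_\ell Q_\ell+\delta)\cap\Z^n$ with $\delta\in\R^n$.

The {\em linearization} of~\eqref{eq:pol} on a set $\calE'\subseteq\Z^n$ has one relation for each pair $(i,\alpha)$ such that $\alpha+\calA_i\subseteq\calE'$. For $i\leq k$, this relation is
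\begin{equation}\label{eq:row2}
\max_{b\in\calA_i}\,\bigl(f^+_{i,b}+y_{\alpha+b}\bigr)\;\rhd_i\;\max_{b\in\calA_i}\,\bigl(f^-_{i,b}+y_{\alpha+b}\bigr)\enspace .
\end{equation}
For $i>k$, it says that the maximum~\eqref{eq:row} is attained at least twice.

\begin{thm}[Sparse tropical Positivstellensatz, {\cite[Theorem~4.1 and \S 4.4]{ABG23b}}]\label{thm:pos}
Let $\calE'\subseteq\Z^n$ contain a nonempty Canny-Emiris set $\calE$ of~\eqref{eq:pol}. Then~\eqref{eq:pol} has a solution in $\R^n$ if and only if its linearization on $\calE'$ has a solution in $\R^{\calE'}$.
\end{thm}

\subsection{A further preliminary result}

We use the notation of Section~\ref{sec:prel}, with the above multiplicities. The set $S_j(x)$ attached to a violated relation need no longer be a singleton, so we have to choose a suitable exponent in it.

We rely on three textbook facts. The subdifferential of a sum of finite convex functions on $\R^n$ is the sum of their subdifferentials~\cite[Theorem~23.8]{Roc70}. The subdifferential of a maximum of finitely many affine functions is the convex hull of the active slopes, so $\partial f_j(x)=\conv S_j(x)$~\cite[\S D.4.3]{HUL01}. Finally, by Carath\'eodory's theorem, every point of $\conv S$ is a convex combination of at most $1+\dim\aff S$ points of $S$~\cite[Theorem~17.1]{Roc70}. The next lemma takes the place of the Shapley-Folkman step of~\cite{ABG23b}.

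\begin{lem}\label{lem:choice}
Suppose that $x$ minimizes $H_p$ and that $\dim\aff S_j(x)<r_j$. Then there is $a\in S_j(x)$ such that $x$ minimizes $H_{p-a}-f_j$.
\end{lem}

\begin{proof}
The function $K=H_p-r_jf_j$ is convex, and $0\in\partial H_p(x)=\partial K(x)+r_j\conv S_j(x)$. Thus $-v\in\partial K(x)$ for some $v\in r_j\conv S_j(x)$. By Carath\'eodory's theorem, $v=\sum_{b\in S_j(x)}\mu_bb$, where the $\mu_b$ are nonnegative, their sum is $r_j$, and at most $r_j$ of them are nonzero. Hence $\mu_a\geq1$ for some $a$. Then $v-a\in(r_j-1)\conv S_j(x)$ is a subgradient of $(r_j-1)f_j$ at $x$. Adding $-v$, we see that $-a$ is a subgradient of $K+(r_j-1)f_j=H_p-f_j$ at $x$. This means that $x$ minimizes $H_p-f_j+\ip{a}{\cdot\,}=H_{p-a}-f_j$.
\end{proof}

\subsection{Proving the Tropical Positivstellensatz}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
If $x$ solves~\eqref{eq:pol}, then $y_\beta=\ip{\beta}{x}$ solves the linearization. Conversely, let $y$ solve the linearization, and restrict it to $\calE$.

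We first remove the strict inequalities, as is done in~\cite[\S 4.3]{ABG23b}. The linearization on $\calE$ has finitely many relations. So there is $\lambda>0$ such that $y$ still solves it when every $f_i^+>f_i^-$ is replaced by $f_i^+\geq\lambda\odot f_i^-$. This changes neither the supports nor the multiplicities, and a solution of the new system solves the old one. We may thus assume that each $\rhd_i$ is $\geq$ or $=$.

Choose $p\in\calE$ maximizing $y_p+w(p)$, and let $x$ minimize $H_p$. Suppose that $x$ violates the $j$th relation of~\eqref{eq:pol}. If $j>k$, then $r_j=1$ and $S_j(x)$ is a singleton, and we reach a contradiction exactly as in Section~\ref{sec:proof}.

If $j\leq k$, we may assume that $f_j^+(x)<f_j^-(x)$, after exchanging the two sides if $\rhd_j$ is an equality. Then no term of $f_j^+$ attains the value $f_j(x)$, so
\begin{equation}\label{eq:sign}
f^+_{j,b}<f_{j,b}=f^-_{j,b}\qquad\text{for all } b\in S_j(x)\enspace .
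\end{equation}
In particular $S_j(x)\subseteq\calA_j^-$, and hence $0\leq\dim\aff S_j(x)<r_j$. Take $a$ from Lemma~\ref{lem:choice}, and put $\alpha=p-a$. By Lemma~\ref{lem:row}, we have $\alpha+\calA_j\subseteq\calE$, and for all $b\in\calA_j$,
\[
f^+_{j,b}+y_{\alpha+b}\;\leq\; f_{j,b}+y_{\alpha+b}\;\leq\; f_{j,a}+y_p\;=\;f^-_{j,a}+y_{\alpha+a}\enspace .
\]
If $b\in S_j(x)$, the first inequality is strict by~\eqref{eq:sign}. If $b\notin S_j(x)$, the second one is strict by Lemma~\ref{lem:row}. So $y$ violates the relation~\eqref{eq:row2} indexed by $(j,\alpha)$, a contradiction. Hence $x$ solves~\eqref{eq:pol}.
\end{proof}

\subsection{The necessity of the dilation}

The multiplicities in Theorem~\ref{thm:pos} never exceed $n+1$. A single inequality is enough to show that this bound is optimal.

\begin{prp}\label{prp:sharp}
Let $n\geq1$, and let $r$ be a real number with $1\leq r<n+1$. There is an inequality $f^+\geq f^-$ with no solution in $\R^n$ that has the following property. If $Q$ is the Newton polytope of $f^+\oplus f^-$, then for every $\delta\in\R^n$ the set $\calE=(rQ+\delta)\cap\Z^n$ is nonempty, and the linearization on $\calE$ has a solution in $\R^\calE$.
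\end{prp}

\begin{proof}
Take pairwise coprime positive integers $D_1,\dots,D_n$ with $\sigma:=\sum_i1/D_i<\min(1,n+1-r)$, and consider the inequality
\[
-1+x_1+\dots+x_n\;\geq\;\max(0,D_1x_1,\dots,D_nx_n)\enspace .
\]
It has no solution, since $x_1+\dots+x_n$ is a convex combination of the terms on the right. The polytope $Q=\{q\in\R_{\geq0}^n:\sum_iq_i/D_i\leq1\}$ contains the unit cube, so $\calE\neq\emptyset$. An integer translation of $\calE$ only relabels the linearization, so we may assume that $\delta\in(-1,0]^n$. Then every $\beta\in\calE$ satisfies $\beta\in\N^n$ and $\sum_i\beta_i/D_i\leq r$.

Put $D=D_1\cdots D_n$. By the Chinese remainder theorem, there is a unique $y_\beta\in\{0,\dots,D-1\}$ with $y_\beta\equiv\beta_i\pmod{D_i}$ for all $i$. With $e_1,\dots,e_n$ the standard basis, the relation indexed by $\alpha$ reads
\[
-1+y_{\alpha+e_1+\dots+e_n}\;\geq\;\max(y_\alpha,y_{\alpha+D_1e_1},\dots,y_{\alpha+D_ne_n})\enspace .
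\]
The right side equals $y_\alpha$, and so does the left side unless $y_\alpha=D-1$. Now $\alpha$ and $\alpha+D_1e_1$ lie in $\calE$, so $\alpha\in\N^n$ and $\sum_i\alpha_i/D_i\leq r-1<n-\sigma$. On the other hand, $y_\alpha=D-1$ would give $\alpha_i\geq D_i-1$ for all $i$, and thus $\sum_i\alpha_i/D_i\geq n-\sigma$. Hence $y$ satisfies every relation.
\end{proof}

\section{Concluding remarks}

The Nullstellensatz and the Positivstellensatz both come from one construction. It turns any solution $y$ of the linearization into a solution of the polynomial system, by minimizing finitely many strictly convex functions and comparing their weighted minima. The weights $w(p)$ do not depend on $y$. We have not examined whether this is competitive in practice with the methods of~\cite{ABG24}.

Like~\cite{ABG23b}, we have dealt only with solutions in $\R^n$. When coordinates equal to $-\infty$ are allowed, the truncation degree can be exponentially large~\cite{GP18}, and it would be interesting to know whether that case also admits a short proof by convexity.

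\end{document}
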